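# Attenuation of polarization echoes in an interacting spin chain: A proof that reversible dynamics amplifies weak noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The attenuation of NMR polarization echoes changes from exponential to Gaussian when the spin dynamics dominates relaxation. This has been attributed to an amplification of weak fluctuations by the reversible dynamics. Here the amplification is proved for a transverse local polarization in the spin-1/2 XXZ chain, at high temperature and for every anisotropy $|\Delta|<1$. We show that the excitation involves a number of spins growing linearly in time, up to logarithms. When each spin relaxes at a small rate $\gamma$, the echo loss begins as $\gamma t^2$, and the echo decays on the Gaussian time scale $\gamma^{-1/2}$ instead of $\gamma^{-1}$, again up to logarithms. For large $\gamma$ the attenuation is exponential. The proof uses two conserved non-local densities that travel in opposite directions.

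## I. Introduction

A polarization placed on one spin of a coupled network spreads over its neighbors, and a change of sign of the Hamiltonian brings it back as an echo [1]. Levstein, Usaj and Pastawski [2] found that this echo attenuates exponentially in cymantrene but follows a Gaussian in ferrocene. Their calculations for a single ring could not account for the decay. They proposed that the dynamics of an extended network amplifies small irreversible interactions. Later experiments confirmed that the strength of the reversed interaction controls the attenuation [3,4].

The current explanation is operator growth. Local noise damps a product of spin operators at a rate proportional to its number of factors, called its size. Schuster and Yao [5] argued that the size grows linearly in a chain, and predicted an echo of the form $\exp(-\mathrm{const}\cdot\gamma t^2)$. Related arguments give accelerated relaxation in other open systems [6], including rates of order $\sqrt\gamma$ in the presence of a conserved charge [7].

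Linear growth has been derived for random circuits [8] and for free-fermion chains [9]. For the interacting XXZ chain it rests on kinetic arguments and numerics [10]. Lieb–Robinson estimates [11] bound the growth only from above. We know of no earlier proof that the size grows as any power of time in this chain.

Two questions therefore arise. Can the growth be derived from a fixed interacting Hamiltonian, with no assumption of chaos? Does it destroy the echo, given that the noise itself removes the large operators and could arrest the growth?

We answer both affirmatively for the easy-plane XXZ chain, and obtain the predicted exponent of the decay time. Our starting point is the known quantum-group symmetry of the chain [12] and its non-local currents [13]. This symmetry has recently been applied to two-point correlations of transverse spins [14]. Here we build from it a quantity that grows at an exact rate but stays small on operators of small size. The use of such an auxiliary quantity follows the positive-commutator and hypocoercivity methods [15].

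## II. Theoretical Methods

Consider spins 1/2 at sites $x=-n,\dots,n$, with Pauli matrices $X_x,Y_x,Z_x$ and $\sigma^\pm=(X\pm iY)/2$. In units where $\hbar$ and the coupling equal one,

$$
H=\sum_x h_x,\qquad h_x=X_xX_{x+1}+Y_xY_{x+1}+\Delta Z_xZ_{x+1},\qquad \Delta=\cos\eta,\quad 0<\eta<\pi. \tag{1}
$$

In NMR, Eq. (1) is the secular nearest-neighbor Hamiltonian of an alternating $I$-$S$ chain under an off-resonance Hartmann–Hahn match. Effective fields tilted by $\theta_I$ and $\theta_S$ give $\Delta=2\cot\theta_I\cot\theta_S$.

Let $\tau$ be the normalized trace, $\langle A,B\rangle=\tau(A^\dagger B)$, and $\|A\|_p=\tau(|A|^p)^{1/p}$. Let $E_z$ be the normalized partial trace over site $z$, and put $P_z=1-E_z$. The superoperator $\mathcal N=\sum_zP_z$ multiplies each Pauli product by its size.

The environment depolarizes each spin at rate $\gamma$. A state proportional to $1+pX_0$ evolves for a time $t$ under $-H$ and for an equal time under $H$. The generators of the two periods are $G$ and $G^\dagger$, where

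$$
G=\mathcal L-\gamma\mathcal N,\qquad \mathcal LB=i[H,B].
$$

The normalized echo, and the mean size in the absence of noise, are

$$
M(t)=\|e^{tG}X_0\|_2^2,\qquad K(t)=\langle e^{t\mathcal L}X_0,\mathcal N e^{t\mathcal L}X_0\rangle. \tag{2}
$$

Statements about time $t$ hold for every $n\ge100(t+1)$. The positive constants $c,C$ depend only on $\Delta$ and may change from line to line.

It is convenient to follow $B(s)=e^{sG}\sigma_0^+$. Both evolutions are unital and completely positive, so they do not increase the operator norm. They also commute with global rotations about $Z$. Hence

$$
\|B\|_\infty\le1,\qquad \Big[\sum_xZ_x,B\Big]=2B,\qquad M=2\|B\|_2^2,\qquad \dot M=-4\gamma\langle B,\mathcal NB\rangle. \tag{3}
$$

Since $B$ is traceless, $M$ decreases and $M(t)\le e^{-2\gamma t}$, the value for an isolated spin.

We need three tools. The first is a standard light-cone estimate. Let $\mathcal R$ multiply each Pauli product by the largest $|x|$ in its support, with $\mathcal R=0$ on the identity.

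**Lemma 1.** *For $s\ge0$, $\|e^{\mathcal R}e^{sG}A\|_2\le e^{29s}\|e^{\mathcal R}A\|_2$. The same holds for $G^\dagger$.*

*Proof.* The anti-Hermitian map $\mathcal L$ changes $\mathcal R$ by at most one. Only two bonds can raise a given value of $\mathcal R$, and $\|h_x\|_\infty\le3$. The raising part of $\mathcal L$ therefore has norm at most 12. Since $\mathcal N\ge0$ commutes with $\mathcal R$, the Hermitian part of $e^{\mathcal R}Ge^{-\mathcal R}$ is at most $12(e-e^{-1})<29$. The same argument applies to $G^\dagger$. ∎

The second tool is the pair of quantum-group densities [12,13],

$$
f_x^\pm=S_x\sigma_x^\pm,\qquad S_x=\exp\Big(i\eta\sum_{y<x}Z_y\Big).
$$

**Lemma 2.** *At interior sites, $\mathcal Lf_x^\pm=j_{x-1}^\pm-j_x^\pm$, where*

$$
j_x^\pm=\pm\big[2\sin\eta\,(f_x^\pm+f_{x+1}^\pm)-2i\Delta\,(Z_{x+1}f_x^\pm-Z_xf_{x+1}^\pm)\big]. \tag{4}
$$

*In particular,*

$$
\langle j_x^\pm,f_x^\pm\rangle=\langle j_x^\pm,f_{x+1}^\pm\rangle=\pm\sin\eta. \tag{5}
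$$

*Proof.* Put $e_x=h_x+i\sin\eta\,(Z_x-Z_{x+1})$. The sum $\sum_xe_x$ differs from $H$ only by end fields, which commute with interior $f_x^\pm$.

The operator $e_x-\Delta$ vanishes on $\uparrow\uparrow$ and $\downarrow\downarrow$. On $(\uparrow\downarrow,\downarrow\uparrow)$ it equals

$$
2\begin{pmatrix}-e^{-i\eta}&1\\1&-e^{i\eta}\end{pmatrix},
$$

which annihilates $(1,e^{-i\eta})$ both as a column and as a row. The operators $\sigma_x^\pm+e^{i\eta Z_x}\sigma_{x+1}^\pm$ enter and leave this block only through multiples of that column and row. Thus $e_x$ commutes with $f_x^\pm+f_{x+1}^\pm$. It commutes with every other $f_y^\pm$ because it conserves $Z_x+Z_{x+1}$.

This gives the continuity equation with $j_x^\pm=-i[e_x,f_x^\pm]$. Equation (4) follows from

$$
[e_x,\sigma_x^\pm]=\pm2\big(-Z_x\sigma_{x+1}^\pm+\Delta\sigma_x^\pm Z_{x+1}+i\sin\eta\,\sigma_x^\pm\big)
$$

and $Z_xe^{-i\eta Z_x}=\Delta Z_x-i\sin\eta$. Taking traces gives Eq. (5). ∎

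The two densities thus carry the same string but have opposite mean velocities.

The third tool controls traces that contain two strings. Each $f_x^\pm$ and $j_x^\pm$ has the form $u_x=S_xo_x$. Here $o_x$ is bounded, acts on a *core* $\{x\}$ or $\{x,x+1\}$, and changes the total $Z$ of that core by $\pm2$. Write $u[\alpha]=\sum_x\alpha_xu_x$, and let $|\alpha|$ be the Euclidean norm of the coefficients. For two operators $B,D$ of operator norm at most one, put

$$
\varepsilon_y=\|P_yB\|_2+\|P_yD\|_2,\qquad \theta=\max(|\Delta|,\tfrac12).
$$

**Lemma 3.** *One has $\|u[\alpha]\|_4\le C|\alpha|$. Suppose further that the cores of one of $u[\alpha]$, $u'[\beta]$ lie at sites $<z$, and those of the other at sites $\ge z$. Then*

$$
|\langle D,u[\alpha]^\dagger B\,u'[\beta]\rangle|\le C|\alpha||\beta|\sum_{k\ge0}\theta^k\varepsilon_{z+k}, \tag{6}
$$

*where the sum stops at the last core site.*

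*Proof.* Expand $\|u[\alpha]\|_4^4$. A term vanishes if one core is disjoint from the other three, because the other factors are diagonal on that core. In each remaining term the four indices split into two pairs, each at distance at most two. Their sum is bounded by

$$
C\Big(\sum_{|x-y|\le2}|\alpha_x\alpha_y|\Big)^2\le C|\alpha|^4 .
$$

This argument does not depend on where the strings begin.

Suppose that $u'[\beta]$ is the factor on the right of the cut. Write it as $S_zV$, with $V$ acting on sites $\ge z$, and set $V_k=E_z\cdots E_{z+k-1}V$. In $V_k$:

- terms whose cores have been traced out vanish;
- terms whose cores are untouched acquire the factor $\Delta^k$, since $\tau(e^{i\eta Z})=\Delta$;
- at most one core is partly traced, and its term acquires $\Delta^{k-1}$.

Therefore $\|V_k\|_4\le C\theta^k|\beta|$, and $V_k=0$ beyond the last core.

Now $V=\sum_kW_k$, with $W_k=V_k-V_{k+1}$ and $E_{z+k}W_k=0$. Both $u[\alpha]$ and $S_z$ act trivially at $z+k$. Hence $\tau(D^\dagger u[\alpha]^\dagger BS_zW_k)$ vanishes if $B$ and $D$ are replaced by $E_{z+k}B$ and $E_{z+k}D$. By Hölder's inequality with exponents $2,4,4,\infty$, this replacement changes the trace by at most

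$$
\varepsilon_{z+k}\|u[\alpha]\|_4\|W_k\|_4 .
$$

Summing over $k$ proves Eq. (6). In the other case, apply the same decomposition to $u[\alpha]$. ∎

## III. Results and Discussion

**Theorem.** *Let $|\Delta|<1$.*

*(a) Without noise, for $t\ge2$,*

$$
\frac{c\,t}{\ln^2t}\le K(t)\le Ct. \tag{7}
$$

*(b) Let $0<\gamma\le1/4$ and $t_*=\gamma^{-1/2}\ln(1/\gamma)$. Then*

$$
M(t)\ge e^{-C\gamma t^2}\qquad(1\le t\le\gamma^{-1}), \tag{8}
$$

$$
1-M(t)\ge\frac{c\,\gamma t^2}{\ln^2t}\qquad(2\le t\le\gamma^{-1/2}), \tag{9}
$$

$$
M(t)\le\frac{C}{\ln(t/t_*)}\qquad(t\ge2t_*). \tag{10}
$$

*(c) For $\gamma\ge17$ and all $t\ge0$,*

$$
e^{-2\gamma t(1+144/\gamma^2)}\le M(t)\le e^{-2\gamma t}. \tag{11}
$$

In particular, let $T_\mu$ be the time at which the echo of the infinite chain falls to any fixed level $\mu\in(0,1)$. For small $\gamma$, Eqs. (8) and (10) give

$$
c_\mu\,\gamma^{-1/2}\le T_\mu\le C_\mu\,\gamma^{-1/2}\ln(1/\gamma). \tag{12}
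$$

The idea of the proof is that an operator equal to the identity over a stretch of the chain cannot distinguish $f^+$ from $f^-$ there. Their opposite motion forces the evolving operator to distinguish them over a growing length.

To measure this, choose $\ell\ge2$ and put

$$
a=1-\frac1\ell,\qquad w_k=a^k\Big(1+\frac k\ell\Big),\qquad \psi(0)=1,\qquad \psi(\pm(k+1))=w_k\quad(k\ge0).
$$

These weights lie in $[0,1]$ and satisfy

$$
\frac{w_k}{k+1}=\frac{a^k}{\ell}+\int_0^ab^k\,db,\qquad w_k-w_{k+1}=\frac{(k+1)a^k}{\ell^2}. \tag{13}
$$

For an integer $1\le L\le n-2$, define

$$
\mathcal AB=\sum_{|x|,|y|\le L}\psi(x-y)\big[(f_x^+)^\dagger Bf_y^+-(f_x^-)^\dagger Bf_y^-\big]. \tag{14}
$$

Let $\tilde B,\tilde D$ be the normalized partial traces of $B,D$ over all sites $|y|\ge L$, and put

$$
\Lambda=\sum_{|y|\le L}\varepsilon_y,\qquad r=\|B-\tilde B\|_2+\|D-\tilde D\|_2 .
$$

**Lemma 4.** *Suppose that $\|B\|_\infty,\|D\|_\infty\le1$ and $[\sum_xZ_x,B]=2B$. With $\kappa=4\sin\eta\,(1-e^{-2i\eta})$,*

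$$
|\langle D,\mathcal AB\rangle|\le C\Lambda\ln\ell, \tag{15}
$$

$$
|\langle D,[\mathcal L,\mathcal A]B\rangle-\kappa\langle D,B\rangle|\le C\Lambda/\ell+CLr, \tag{16}
$$

$$
|\langle D,[\mathcal N,\mathcal A]B\rangle|\le C\ell\Lambda. \tag{17}
$$

*Here $|\kappa|=8(1-\Delta^2)>0$.*

*Proof.* We begin with a counting argument. Two cores with $k$ sites strictly between them are separated by exactly $k+1$ cuts. Consider a sum of terms $\langle D,u_x^\dagger Bu'_y\rangle$ with weights $(k+1)b^k$, where $0\le b<1$, the cores lie in $[-L,L]$, and their order is fixed. Assign the weight $b^k$ to each separating cut.

At a given cut, $b^k$ factors into a left and a right geometric sequence, each of squared norm at most $(1-b)^{-1}$. Applying Eq. (6) and summing over cuts bounds the whole sum by

$$
\frac{C\Lambda}{1-b}. \tag{18}
$$

*Equation (15).* By the first identity in Eq. (13) and by Eq. (18), the terms with $x\ne y$ contribute at most

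$$
C\Lambda\Big(1+\int_0^a\frac{db}{1-b}\Big)\le C\Lambda\ln\ell .
$$

For $x=y$, replace $B,D$ by $E_xB,E_xD$, at a cost $C\varepsilon_x$. The bracket in Eq. (14) then contains the factor $\sigma_x^-\sigma_x^+-\sigma_x^+\sigma_x^-=-Z_x$, so its contribution vanishes.

*Equation (16).* Since $\mathcal L$ is a derivation, commuting it with $\mathcal A$ differentiates the two factors $f$. For either sign, Lemma 2 gives

$$
\sum_{|x|\le L}\psi(x-y)\mathcal Lf_x=\sum_{x=-L}^{L-1}\big[\psi(x+1-y)-\psi(x-y)\big]j_x+\psi(L+y)j_{-L-1}-\psi(L-y)j_L .
$$

The difference of weights vanishes for $y=x$ and $y=x+1$. Otherwise it equals $\pm(w_k-w_{k+1})$, where $k$ counts the sites between the cores of $j_x$ and $f_y$, and the sign depends only on their order. By Eqs. (13) and (18), these bulk terms contribute at most $C\Lambda/\ell$.

In the edge terms, replace $B,D$ by $\tilde B,\tilde D$. There are $O(L)$ bounded terms, so the error is at most $CLr$.

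At the left edge, $\langle\tilde D,j_{-L-1}^\dagger\tilde Bf_y\rangle$ vanishes for $y>-L$, because every other factor is diagonal on the core of the current. For $y=-L$ the trace factorizes, and Eq. (5) gives $\pm\sin\eta\,\langle\tilde D,\tilde B\rangle$.

At the right edge only $y=L$ survives. Now the string covers all of $\tilde B$, and

$$
S_L^\dagger\tilde BS_L=e^{-2i\eta}\tilde B .
$$

The trace is therefore $\pm\sin\eta\,e^{-2i\eta}\langle\tilde D,\tilde B\rangle$, and it enters with a minus sign.

Differentiating the second factor $f$ gives the same edge values and the same bulk bound. The edge total for each density is $\pm2\sin\eta\,(1-e^{-2i\eta})\langle\tilde D,\tilde B\rangle$. Subtracting the two, and using $|\langle\tilde D,\tilde B\rangle-\langle D,B\rangle|\le r$, proves Eq. (16).

*Equation (17).* A term of Eq. (14) commutes with $P_z$ unless $z$ lies in the closed interval between $x$ and $y$. Outside that interval the term acts on site $z$ either trivially or by a rotation. Let $\mathcal A_z$ collect the remaining terms.

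For $x\le z<y$, put $p=z-x$ and $q=y-z-1$. The weight is

$$
w_{p+q}=a^pa^q+\frac{pa^p}{\ell}\,a^q+a^p\,\frac{qa^q}{\ell}.
$$

This is a sum of three products of sequences, each of squared norm at most $C\ell$. The terms with $x<z=y$, their mirror images, and the term $x=y=z$ also have product weights with this bound. The terms with $y\le z<x$ are treated like those with $x\le z<y$.

The first assertion of Lemma 3 and Hölder's inequality now give

$$
|\langle D,[P_z,\mathcal A]B\rangle|\le|\langle P_zD,\mathcal A_zB\rangle|+|\langle D,\mathcal A_zP_zB\rangle|\le C\ell\,\varepsilon_z .
$$

Summing over $|z|\le L$ completes the proof. ∎

**Forward evolution.** Set $\gamma=0$, $D=B=B(s)$, $L=\lceil90t\rceil$ and $\ell=t^2$. For $s\le t$, Lemma 1 gives $r\le2e^{-61t}$, while trivially $\Lambda\le Ct$. Equation (16) then yields

$$
\frac{d}{ds}\langle B,\mathcal AB\rangle=-\frac\kappa2+O(1/t).
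$$

Integrate from $0$ to $t$ and use Eq. (15), noting that $\Lambda(0)=\sqrt2$. For large $t$ this gives $\Lambda(t)\ge ct/\ln t$.

By Cauchy–Schwarz, $\Lambda(t)^2\le CtK(t)$. This proves the lower bound in Eq. (7) for large $t$. Bounded times are covered by $K\ge1$.

For the upper bounds, allow any $\gamma\ge0$ and put $m=-\ln M$. Lemma 1 and Jensen's inequality bound the mean of $\mathcal R$ in the normalized operator $B/\|B\|_2$ by $29t+m/2$. Since $\mathcal N\le2\mathcal R+1$, the normalized mean size is at most $1+58t+m$.

At $\gamma=0$ this completes Eq. (7). For $\gamma>0$, Eq. (3) gives $\dot m\le2\gamma(1+58t+m)$, so

$$
m(t)\le2\gamma(t+29t^2)\,e^{2\gamma t}.
$$

This proves Eq. (8).

**Attenuation by weak noise.** Equation (7) does not by itself bound the echo, since noise changes the distribution of sizes. We therefore apply Lemma 4 directly to the two periods of the noisy experiment.

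Fix $t\ge2$ and take

$$
L=\lceil90t\rceil,\qquad \ell=\min(t,\gamma^{-1/2}),\qquad \delta=M(t)-M(2t).
$$

For $t\le s\le2t$, let

$$
D(s)=e^{(2t-s)G^\dagger}B(2t)
$$

be the operator returning from a reversal at time $2t$. Its operator norm is at most one, and

$$
\langle D(s),B(s)\rangle=M(2t)/2
$$

is independent of $s$. Both operators have evolved for at most $3t$, so Lemma 1 gives $r\le2e^{-3t}$.

The loss $\delta$ controls the sizes of both operators. Equation (3) gives

$$
\int_t^{2t}\langle B,\mathcal NB\rangle\,ds=\frac{\delta}{4\gamma}.
$$

The constant overlap and Cauchy–Schwarz give $\|D(t)\|_2^2\ge M(2t)^2/[2M(t)]$. Consequently

$$
2\gamma\int_t^{2t}\langle D,\mathcal ND\rangle\,ds=\|D(2t)\|_2^2-\|D(t)\|_2^2\le\frac\delta2 .
$$

Applying Cauchy–Schwarz over sites and over time, we obtain

$$
\int_t^{2t}\Lambda(s)\,ds\le Ct\sqrt{\delta/\gamma}. \tag{19}
$$

Hence there are times $s_1\in[t,4t/3]$ and $s_2\in[5t/3,2t]$ at which $\Lambda\le C\sqrt{\delta/\gamma}$.

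Now let $\phi(s)=\langle D(s),\mathcal AB(s)\rangle$. Its derivative is $-\langle D,[G,\mathcal A]B\rangle$, so Eqs. (16) and (17) give

$$
\Big|\dot\phi+\frac\kappa2M(2t)\Big|\le C(\ell^{-1}+\gamma\ell)\Lambda+Cte^{-3t}.
$$

Integrate from $s_1$ to $s_2$, using Eq. (15) at the endpoints and Eq. (19) in between:

$$
tM(2t)\le C\sqrt{\delta/\gamma}\,\Big(\ln\ell+\frac t\ell+\gamma\ell t\Big)+Ct^2e^{-3t}.
$$

Our choice of $\ell$ makes $t/\ell+\gamma\ell t\le1+2t\sqrt\gamma$. Therefore

$$
M(2t)^2\le C\Big(1+\frac{\ln^2\ell}{\gamma t^2}\Big)\big[M(t)-M(2t)\big]+Ce^{-4t}. \tag{20}
$$

Thus any echo that survives to time $2t$ must have lost a definite amount since time $t$.

To prove Eq. (9), let $2t\le\gamma^{-1/2}$, and take $t$ large enough that the last term of Eq. (20) is below $1/8$. If $M(2t)\ge1/2$, Eq. (20) gives

$$
1-M(2t)\ge\delta\ge c\gamma t^2/\ln^2t .
$$

If $M(2t)<1/2$, the same bound on $1-M(2t)$ is immediate. Bounded times are covered by $M(t)\le e^{-2\gamma t}$.

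To prove Eq. (10), put $M_k=M(2^kt_*)$. For $t\ge t_*$ the first parenthesis in Eq. (20) is bounded, so for some $C_1$,

$$
M_{k+1}^2\le C_1(M_k-M_{k+1})+\frac{C_1}{(k+1)^2}.
$$

Choose $A\ge1$ with $A^2\ge C_1(2A+1)$. Then $M_1\le A$. If $M_k\le A/k$ but $M_{k+1}>A/(k+1)$, the recursion would imply $A^2<C_1(2A+1)$, a contradiction. Thus $M_k\le A/k$ for every $k\ge1$, and monotonicity of $M$ gives Eq. (10).

**Attenuation by strong noise.** Let $u$ and $v$ be the 2-norms of the parts of $e^{tG}X_0$ of size one and of size at least two. The map $\mathcal L$ sends single-spin operators to two-spin operators. Different bonds give orthogonal contributions, and each site belongs to at most two bonds. This block of $\mathcal L$ therefore has norm at most $g=\sqrt{72}$, and

$$
\dot u\ge-\gamma u-gv,\qquad \dot v\le-2\gamma v+gu .
$$

The ratio $\rho=v/u$ starts at zero and satisfies $\dot\rho\le-\gamma\rho+g(1+\rho^2)$. For $\gamma\ge17>2g$ it remains at most $2g/\gamma$. Hence

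$$
u(t)\ge e^{-(\gamma+2g^2/\gamma)t}.
$$

Since $M\ge u^2$, this proves Eq. (11) and completes the proof of the theorem. ∎

## IV. Conclusions

We have derived the amplification of weak noise from a fixed interacting Hamiltonian. Restoring the coupling $J$, the echo decays exponentially on the time scale $1/\gamma$ when $\gamma\gg J$. When $\gamma\ll J$, the loss begins as $\gamma Jt^2$ and the decay time is $(\gamma J)^{-1/2}$, both up to logarithms. The reversible dynamics thus shortens the life of the echo by an unbounded factor.

The extent of the network is essential. In an isolated five-spin ring $\mathcal N\le5$, so the same noise leaves $M(t)\ge e^{-10\gamma t}$ at any coupling strength. Non-integrability is not required, since the XXZ chain is integrable. The decay time also diverges as $\gamma\to0$, so the amplification in this model does not amount to a perturbation-independent decay.

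The theorem establishes the Gaussian time scale and onset, but not an exact Gaussian line shape. The late-time bound (10) is much weaker than the expected decay. The proof concerns a transverse polarization and Markovian noise, and it needs $|\Delta|<1$, where the strings are unitary and $\kappa\ne0$. It does not cover the longitudinal polarization, coherent non-inverted terms, or the three-dimensional network with homonuclear dipolar anisotropy $\Delta=-2$ measured in Ref. [2].

## References

1. S. Zhang, B. H. Meier and R. R. Ernst, Phys. Rev. Lett. **69**, 2149 (1992).
2. P. R. Levstein, G. Usaj and H. M. Pastawski, J. Chem. Phys. **108**, 2718 (1998); arXiv:cond-mat/9708172.
3. G. Usaj, H. M. Pastawski and P. R. Levstein, Mol. Phys. **95**, 1229 (1998); arXiv:cond-mat/0002332.
4. C. M. Sánchez *et al.*, Phys. Rev. Lett. **124**, 030601 (2020); C. M. Sánchez, A. K. Chattah and H. M. Pastawski, arXiv:2112.00607.
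5. T. Schuster and N. Y. Yao, Phys. Rev. Lett. **131**, 160402 (2023); arXiv:2208.12272.
6. T. Shirai and T. Mori, arXiv:2309.03485; J. A. Jacoby, D. A. Huse and S. Gopalakrishnan, arXiv:2409.17238.
7. E. McCulloch, J. A. Jacoby and S. Gopalakrishnan, arXiv:2604.27074.
8. A. Nahum, S. Vijay and J. Haah, Phys. Rev. X **8**, 021014 (2018); C. W. von Keyserlingk, T. Rakovszky, F. Pollmann and S. L. Sondhi, Phys. Rev. X **8**, 021013 (2018).
9. C.-J. Lin and O. I. Motrunich, Phys. Rev. B **97**, 144304 (2018).
10. S. Gopalakrishnan, D. A. Huse, V. Khemani and R. Vasseur, Phys. Rev. B **98**, 220303 (2018); arXiv:1809.02126.
11. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972). For estimates in the trace norms used here, see C.-F. Chen and A. Lucas, arXiv:2105.09960.
12. V. Pasquier and H. Saleur, Nucl. Phys. B **330**, 523 (1990).
13. D. Bernard and G. Felder, Nucl. Phys. B **365**, 98 (1991).
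14. L. V. Delacrétaz, V. Gorbenko, J. Wang, B. Zan and A. Zhabin, arXiv:2606.20850.
15. E. Mourre, Commun. Math. Phys. **78**, 391 (1981); C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).
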